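\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
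\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\cC}{\mathcal C}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak}

\title{A short proof of the classification of ordinary\\ $G$-permutable subgroups of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang determined the proper nontrivial ordinary $G$-permutable subgroups of all finite simple groups $G$, which answers Problem 17.112(a) of the Kourovka Notebook.
We give a much shorter proof.
In a group of Lie type, the products with a Sylow subgroup for the defining prime and with a subgroup of Zsigmondy prime order already force such a subgroup to be cyclic.
The proof needs no classification of factorizations, no classification of overgroups of tori and no computer calculation.

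\noindent{\bf Keywords} finite simple groups, permutable subgroups, Zsigmondy primes, groups of prime degree.

\noindent{\bf MSC} 20D05, 20D40, 20G40.
\end{abstract}

\tableofcontents

\section{Introduction}

Apart from algebraic groups, all groups in this paper are finite.
A subgroup $A\leq G$ is \emph{ordinary $G$-permutable} if every subgroup of $G$ has a conjugate $X$ with $AX=XA$.
The notion is due to Skiba, and the following question goes back to Skiba and Tyutyanov.

\begin{problem}[{\cite[Problem 17.112(a)]{KN}}]
Determine the nonabelian finite simple groups $G$ that contain an ordinary $G$-permutable subgroup other than $1$ and $G$.
\end{problem}

Galt and Tyutyanov settled the sporadic groups and the Tits group in 2022 \cite{GT22}, the Suzuki groups in 2023 \cite{GT23}, and $\PSL_2(q)$ in 2025 \cite{GT25}.
Yang and Galt treated the alternating groups of prime degree and of large degree (see \cite[\S1]{Zhang}).
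In 2026, Zhang solved the hereditary version of the problem \cite{ZhangH} and obtained the following complete answer \cite{Zhang}.

\begin{theorem}\label{main}
Let $G$ be a nonabelian finite simple group and let $1<A<G$.
Then $A$ is ordinary $G$-permutable if and only if $A=\gen t$ has order $2$ and, up to isomorphism, one of the following holds.
\begin{itemize}
\item[(1)] $G=\PSL_2(q)$, where $q\geq4$ and $q\not\equiv3\pmod4$.
\item[(2)] $G={}^2B_2(2^{2a+1})$, where $a\geq1$.
\item[(3)] $G=J_1$.
\item[(4)] $G=\Sp_4(4)$ and $|C_G(t)|=256$.
\item[(5)] $G=\PSp_4(p)$ for a prime $p\equiv1,13,17\pmod{24}$, and $t$ lifts to an element of $\Sp_4(p)$ with square $-I$.
\end{itemize}
\end{theorem}

The proof in \cite{Zhang} takes one family at a time.
It rests on the classification of factorizations of simple groups, on lists of maximal subgroups and of overgroups of tori, and on computations with tables of marks and with the primes below $410000$.
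We give a proof that needs none of these classifications or computations.
Like \cite{Zhang}, we quote the three theorems of Galt and Tyutyanov and use the classification of finite simple groups.

The main new step is Theorem \ref{cyclic}, which treats the groups of Lie type together.
Multiplying $A$ by a Sylow subgroup for the defining prime places $A$ in a parabolic subgroup and describes its image in the Levi factor.
Multiplying $A$ by a suitable subgroup of prime order $\ell$ makes $A$ the point stabilizer of a faithful permutation group of degree $\ell$.
The two descriptions are compatible only when $A$ is cyclic.
It then remains to exclude single elements of prime order.
The alternating groups are handled by one elementary argument for all $n\geq7$.

Several ideas in the later stages come from \cite{Zhang}, although no result of that paper is used.
They are the comparison of eigenvalue multiplicities for two Zsigmondy primes, the search for unipotent subgroups with normalizer of odd order, and the block argument in Step 3 of Theorem \ref{alt}.
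The test subgroups in Proposition \ref{sp4nec}, those for $\Sp_6(2^f)$ and $\Omega^+_{4k+2}(2^f)$, those in Steps 1 and 3 of Theorem \ref{exc}, and the group $7{:}3$ on $7+3$ points are also taken or adapted from \cite{Zhang}.
The same is true of the treatment of maximal parabolic subgroups in Proposition \ref{psp4}.

\section{Preliminaries}

\subsection{Permutability and test subgroups}

From now on we write \emph{permutable} for ordinary $G$-permutable.
If $A$ is permutable, to \emph{test with} a subgroup $X$ means to replace $X$ by a conjugate for which $AX$ is a subgroup.
The \emph{automizer} of $X$ is $N_G(X)/C_G(X)$.

\begin{lemma}\label{basic}
Suppose that $K=AX$ is a subgroup of $G$.
\begin{itemize}
\item[(1)] If $|A|=2$, or if $A$ is a cyclic $2$-group and $|X|$ is odd, then $X\unlhd K$.
\item[(2)] If $A$ and $X$ are cyclic, then $K$ has a normal Sylow subgroup for the largest prime divisor of $|K|$.
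\end{itemize}
A subgroup $\gen t$ of order $2$ is permutable if and only if every subgroup of $G$ is normalized by a conjugate of $t$.
\end{lemma}
\begin{proof}
In (1), either $[K:X]\leq2$, or $X$ is the normal $2$-complement given by Burnside's theorem.
In (2), $K$ is supersoluble \cite[VI.10.1]{Huppert}.
The last assertion follows from (1).
\end{proof}

\subsection{Results from the literature}

\begin{theorem}[{\cite{GT22,GT23,GT25}}]\label{GT}
Theorem \ref{main} holds when $G$ is a sporadic group, the Tits group, a Suzuki group or $\PSL_2(q)$.
\end{theorem}

\begin{theorem}[{see \cite[Theorem 1.2]{Jones}}]\label{primedeg}
Let $K$ be a transitive group of prime degree $\ell$ with point stabilizer $H$.
Either $K\leq\AGL_1(\ell)$, in which case we call $K$ \emph{affine}, or the socle of $K$ is one of the following.
\begin{itemize}
\item[(1)] $A_\ell$ with $\ell\geq7$, $\PSL_2(11)$ or $M_{11}$ with $\ell=11$, or $M_{23}$ with $\ell=23$.
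Here $H$ is $A_{\ell-1}$ or $S_{\ell-1}$, $A_5$, $M_{10}$, $M_{22}$, respectively.
\item[(2)] $\SL_b(q_0)$, where $b$ is prime and $\ell=(q_0^b-1)/(q_0-1)\geq5$.
Here $H=\F_{q_0}^{\,b-1}\rtimes H_0$ with $\GL_{b-1}(q_0)\leq H_0\leq\Gamma\mathrm L_{b-1}(q_0)$.
\end{itemize}
\end{theorem}

In both cases $Z(H)=1$, and $H$ has a unique minimal normal subgroup, which is not cyclic.
The next statement is read off from Guralnick's list of subgroups of prime power index.

\begin{theorem}[{\cite[Theorem 1]{Gur}}]\label{gur}
Let $S$ be a simple group of Lie type in characteristic $p$, and let $H<S$ have index a power of $p$.
Then $(S,H)$ is one of
\begin{gather*}
(\PSL_2(5),A_4),\quad(\PSL_2(7),S_4),\quad(\PSL_2(11),A_5),\quad(\PSp_4(3),2^4{:}A_5),\\
(\SL_3(2),7{:}3),\quad(\SL_4(2),A_7).
\end{gather*}
\end{theorem}

We write a simple group of Lie type over $\F_q$, $q=p^f$, as $G=O^{p'}(\bG^F)$, where $\bG$ is a simple adjoint algebraic group and $F$ is a Steinberg endomorphism.
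Let $B=UT_0$ be a Borel subgroup of $G$, with $U=O_p(B)$.
We use the standard theory as in \cite{GLS,MT}, and in particular the following facts.
\begin{itemize}
\item[(L1)] (Tits; see \cite{Seitz}.) If $U\leq Y\leq G$, then $O^{p'}(P)\leq Y\leq P$ for some parabolic subgroup $P\geq B$.
\item[(L2)] (Borel--Tits.) The normalizer of a nontrivial $p$-subgroup lies in a proper parabolic subgroup.
\item[(L3)] (\cite[\S3]{Steinberg}.) An element of $U$ whose simple root coordinates are all nonzero lies in only one Borel subgroup of $\bG$.
\end{itemize}
Facts about individual small groups are taken from \cite{Atlas}.

\subsection{Involutions in odd characteristic}

\begin{lemma}\label{oddH}
Let $q=p^f$ be odd, and let $G$ have type $B_n$, $C_n$, $D_n$, ${}^2D_n$, $G_2$, ${}^3D_4$, $F_4$, $E_7$ or $E_8$.
Let $\rho$ be the rank of $\bG$.
If $\rho\geq3$, or if $\rho=2$ and $f\geq2$, then $U$ has a subgroup whose normalizer in $G$ has odd order.
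\end{lemma}
\begin{proof}
Let $U_i\leq U$ correspond to the roots of height at least $i$.
The groups $Y=U/U_2$ and $Z=U_2/U_3$ are elementary abelian of orders $q^\rho$ and $q^{\rho-1}$.
The group $U/U_3$ has exponent $p$, and $Z$ is central in it.
The space $Y$ has one summand for each $F$-orbit of simple roots, and an involution of $B$ acts on each summand by a sign.
Fix $u\in Y$ with all components nonzero.

We choose a two-dimensional $\F_p$-subspace $S\ni u$ of $Y$ that is stable under no sign change other than $\pm1$.
If $\rho=2$, we take $S$ inside $\F_qu$.
If $\rho\geq3$, at most $2^{\rho-1}-1$ planes have the form $\gen{u,\sigma u}$ for a sign change $\sigma$.
At least $(3^{\rho-1}-1)/2$ planes contain $u$, so $S$ exists.
Let $Z_0\leq Z$ be the derived subgroup of the preimage of $S$ in $U/U_3$, and let $E$ be this preimage modulo $Z_0$.
Then $|Z_0|\leq p$, and $Z_0=1$ if $\rho=2$.
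The group $E$ is elementary abelian, and $Z/Z_0$ has $|Z/Z_0|^2$ complements in $E$.

Let $H\leq U$ be the preimage of a complement, and suppose that an involution $t$ normalizes $H$.
By (L3), $t\in B$.
As $t$ stabilizes $S$, it acts on $Y$ as $\pm1$.
Since $\bG$ is adjoint, the sign is $-1$, and $t$ is $U$-conjugate to the unique element of $T_0$ at which all simple roots equal $-1$.
Thus $t$ centralizes $Z$, and the complement is $[E,t]$.
The complements for which $|N_G(H)|$ is even therefore lie in one $U$-orbit, of length at most $[Y:S]=q^\rho/p^2$.
But $|Z/Z_0|^2$ is at least $q^{2\rho-2}/p^2$ for $\rho\geq3$, and equals $q^2$ for $\rho=2$.
So some complement lies outside this orbit.
\end{proof}

\section{Groups of Lie type}\label{lie}

In this section and in Sections \ref{classical} and \ref{exceptional}, $G$ is simple of Lie type and $A$ is a permutable subgroup with $1<A<G$.
We assume that $G$ is not isomorphic to $A_8$ or to a group in Theorem \ref{GT}.
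We regard $G_2(2)'$ as $\PSU_3(3)$, $\PSU_4(2)$ as $\PSp_4(3)$, and $\PSU_4(q)$ for $q>2$ as $\POm_6^-(q)$.

\subsection{A Zsigmondy prime}

Define $h$, and also $d$ or $m$, by the following tables.
\[
\begin{array}{|l|c|c|}
\hline
G&h&d\\\hline
\PSL_n(q),\ n\geq3&n&n\\
\PSU_n(q),\ n\geq3\text{ odd}&2n&n\\
\PSU_n(q),\ n\geq6\text{ even}&2n-2&n-1\\
\PSp_{2n}(q),\ n\geq2;\quad\POm^-_{2n}(q),\ n\geq3;\quad\Omega_{2n+1}(q),\ n\geq3,\ q\text{ odd}&2n&2n\\
\POm^+_{2n}(q),\ n\geq4&2n-2&2n-2\\\hline
\end{array}
\]
\[
\begin{array}{|c|ccccccccc|}
\hline
G&{}^2G_2&G_2&{}^3D_4&{}^2F_4&F_4&E_6&{}^2E_6&E_7&E_8\\\hline
h&6&6&12&12&12&9&18&18&24\\
m&6&6&4&12&12&9&9&18&24\\\hline
\end{array}
\]
By Zsigmondy's theorem, there is a prime $\ell$ with $\ord_\ell(q)=h$, unless $G$ is $\PSL_6(2)$, $\Sp_6(2)$ or $\Omega_8^+(2)$.
These three groups are treated in Proposition \ref{three}.
In the other groups, let $R\leq G$ have order $\ell$.
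We need the following standard properties of $R$; see \cite[Chapter 25]{MT} and \cite{Springer}.
\begin{itemize}
\item[(R1)] We have $\ell-1\geq h>\operatorname{rank}\bG$. The Sylow $\ell$-subgroups of $\bG^F$ are cyclic, and no proper parabolic subgroup has order divisible by $\ell$.
\item[(R2)] Let $G$ be classical, with natural module $V$ over $\K$. Here $\K=\F_{q^2}$ for unitary groups, and $\K=\F_q$ otherwise.
We identify $R$ with its lift of order $\ell$.
Then $V=V_0\oplus V_1$, where $V_0=[V,R]$ is irreducible of dimension $d$ and $V_1=C_V(R)$ has dimension at most $2$.
If $V_1\ne0$, then $V_1$ is anisotropic and $V_0$ has smaller Witt index than $V$.
The automizer of $R$ embeds in the Galois group of the field $\K[R|_{V_0}]$ over $\K$, which has order $d$.
\item[(R3)] Let $G$ be exceptional. Then $\bT=C_{\bG}(R)$ is a maximal torus. The automizer of $R$ is cyclic of order $m$ and acts freely on the roots of $\bT$.
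If $G\ne E_7(q)$, every prime divisor $s$ of $|C_G(R)|$ has $\ord_s(q)=h$, except for $s=3$ when $G=G_2(q)$ and $3\mid q+1$.
\end{itemize}

\subsection{Parabolic subgroups}

Let $P=O_p(P)\rtimes L$ be a proper parabolic subgroup with $T_0\leq L$.
Then $L=T_0L_1\cdots L_k$, where the $L_j$ are commuting normal subgroups generated by root subgroups, one for each $F$-orbit of simple factors of the algebraic Levi subgroup.
Each $L_j$ is quasisimple or is one of $\SL_2(2)$, $\SL_2(3)$, $\PSL_2(3)$, $\SU_3(2)$, $\Sp_4(2)$.
Its centre is a $p'$-subgroup of $Z(L)$.

\begin{lemma}\label{parab}
\begin{itemize}
\item[(1)] $A$ lies in a proper parabolic subgroup $P$ for which the image $\bar A$ of $A$ in $L$ meets every $L_j$ in a subgroup $A_j$ of $p$-power index.
\item[(2)] $A$ lies in a conjugate of every maximal parabolic subgroup.
\end{itemize}
\end{lemma}
\begin{proof}
Test with $U$. By (L1), we have $O^{p'}(P)\leq AU\leq P$ for some parabolic subgroup $P$.
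Since $[AU:A]$ is a power of $p$, so is every $[L_j:A_j]$.
If $P=G$, then Theorem \ref{gur} gives $G=\PSp_4(3)$, and $A$ is maximal of order $960$.
Its product with a subgroup of order $9$ lies strictly between $A$ and $G$, which is impossible.
This proves (1).

Test with a maximal parabolic subgroup $P'$.
If $A\nleq P'$, then $P$ is transitive on $G/P'$.
Its normal subgroup $O_p(P)\ne1$ fixes a coset, because $p\nmid[G:P']$.
So it fixes all cosets, contrary to the simplicity of $G$.
\end{proof}

\begin{lemma}\label{meet}
We have $A\cap C_G(R)=1$ for every choice of $R$.
\end{lemma}
\begin{proof}
Suppose that $x\in A\cap C_G(R)$ has prime order. We use Lemma \ref{parab}(2) throughout.

Let $G$ be classical.
A lift of $x$ acts on each of $V_0$ and $V_1$ as an element of a field.
It has an eigenvector, which is singular if there is a form, and so does not lie in $V_1$.
Hence the lift is a scalar $\lambda$ on $V_0$.
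As $x\ne1$, we have $V_1\ne0$, and $\lambda$ is not an eigenvalue on $V_1$.
An invariant totally singular subspace is then the sum of its intersections with $V_0$ and $V_1$, so it lies in $V_0$.
But $x$ stabilizes a maximal totally singular subspace of $V$. This contradicts (R2).

Let $G$ be exceptional.
No prime $s$ with $\ord_s(q)=h$ divides $|A|$, so (R3) leaves two cases.
In the first, $G=G_2(q)$, $|x|=3$ and $3\mid q+1$.
Then $x$ is conjugate into the subgroup $\SL_2(q)$ of each of the two Levi subgroups $\GL_2(q)$.
On the $7$-dimensional Weyl module, elements of order $3$ of these two subgroups have fixed spaces of dimensions $3$ and $1$, a contradiction.

In the second case, $G=E_7(q)$. Let $\bM=C_{\bG}(x)^\circ$.
The map $F$ acts on the characters of $\bT$ as $q\varphi$, where $\varphi$ has characteristic polynomial $\Phi_{18}\Phi_2$.
The $\Phi_{18}$-subspace is spanned by a subsystem $E_6$, and the $\Phi_2$-subspace by a minuscule weight.
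The root system of $\bM$ is $\varphi$-stable.
It does not have rank $7$, because none of $A_7$, $A_5A_2$, $D_6A_1$, $A_3A_3A_1$ has an automorphism of order $9$.
So it lies in this $E_6$, and $Z(\bM)$ contains the one-dimensional torus of a minuscule coweight $\omega$ with $F\omega=-q\omega$.
Also, $x$ lies in a Levi subgroup of a parabolic subgroup of type $E_6$.
So $\bM$ contains the torus of a minuscule coweight $\omega'$ with $F\omega'=q\omega'$.
The two tori lie in a common $F$-stable maximal torus, and there $\omega$ and $\omega'$ are orthogonal.
But two minuscule coweights of $E_7$ have inner product $\pm\frac12$ or $\pm\frac32$.
\end{proof}

\begin{lemma}\label{centralize}
If $R$ normalizes a subgroup $C$ of a proper parabolic subgroup of $G$, then $R$ centralizes $C$.
\end{lemma}
\begin{proof}
By (R1) and (L2), $R$ normalizes no nontrivial $p$-subgroup.
By coprime action, every $R$-invariant $\ell'$-subgroup of $\bG^F$ is therefore a $p'$-group.
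In particular, $C$ is a $p'$-group.
By the Schur--Zassenhaus theorem, $C$ lies in an $F$-stable Levi subgroup $\bL$ of a proper $F$-stable parabolic subgroup.
The group $\bM=C_{\bG}(C)^\circ$ is $F$-stable and $R$-invariant, and it contains $Z(\bL)^\circ$.

Suppose that $\ell\nmid|\bM^F|$.
Then $\bM^F$ is a $p'$-group, so $\bM$ is a torus.
Since $\dim\bM<\ell-1$, it has no automorphism of order $\ell$.
Thus $R\leq C_{\bG}(Z(\bL)^\circ)=\bL$, contrary to (R1).
Hence $R$ normalizes a nontrivial Sylow $\ell$-subgroup of $\bM^F$.
The Sylow $\ell$-subgroups of $\bG^F$ are cyclic, so $R\leq\bM$.
\end{proof}

\subsection{Reduction to cyclic subgroups}

\begin{theorem}\label{cyclic}
Suppose that $G\notin\{\PSL_6(2),\Sp_6(2),\Omega_8^+(2)\}$.
\begin{itemize}
\item[(1)] For a suitable choice of $R$, the group $A$ normalizes $R$ and acts faithfully on it. So $A$ is cyclic of order dividing $d$ or $m$.
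\item[(2)] If a prime $r$ divides $|A|$, then $r$ divides $|B|$ or $(q,r)=(2,3)$.
\end{itemize}
\end{theorem}
\begin{proof}
Test with $R$ and let $K=AR$. Then $[K:A]=\ell$.
By Lemma \ref{centralize}, $R$ centralizes the core of $A$ in $K$.
By Lemma \ref{meet}, this core is trivial.
So $K$ is a transitive group of degree $\ell$ with point stabilizer $A$.

If $K$ is affine, then (1) holds.
In that case the subgroups $A_j$ of Lemma \ref{parab}(1) are cyclic.
By Theorem \ref{gur} and the list of the $L_j$, every $L_j$ is then $\SL_2(2)$. This gives (2).

Suppose that $K$ is not affine, and let $M$ be the minimal normal subgroup of $A$.
We obtain a contradiction in three steps.

\step1{$M$ is not a $p$-group.}
Otherwise, case (2) of Theorem \ref{primedeg} holds with $q_0$ a power of $p$.

Suppose first that $A$ is not soluble.
Then $b\geq3$, and $\PSL_{b-1}(q_0)$ is a composition factor of some $A_j$.
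By Theorem \ref{gur}, it is $L_j/Z(L_j)$.
Hence $q_0$ is $q$ or $q^2$, or else $q_0=q^3$ and $G={}^3D_4(q)$.
For $q_0=q^2$, the number $\ell=\frac{q^b-1}{q-1}\cdot\frac{q^b+1}{q+1}$ is not prime.
For $q_0=q^3$, the number $h=12$ would divide $3b$.
So $q_0=q$, and $h=b$ is an odd prime.
The tables give $G=\PSL_b(q)$.
Thus $K=G$ and $A$ is a maximal parabolic subgroup, contrary to Lemma \ref{parab}(2).

Suppose that $A$ is soluble. Then $b=2$ and $p=2$, or $b=3$ and $q_0=p\leq3$.
By Theorem \ref{gur}, every $L_j$ is $\SL_2(2)$, $\SU_3(2)$, $\SL_3(2)$, $\SL_2(3)$ or $\PSL_2(3)$.
In particular, $L=T_0$ or $q=p$.
If $b=3$, then $A/O_p(A)$ is not abelian, so $L\ne T_0$.
Hence $q_0=q$, which we have just excluded.

If $b=2$, then $q_0=2^k$ and $\ell=2^k+1$, where $k\geq2$ is a power of $2$.
So $h$ is a power of $2$, and $h\geq4$.
Let $s$ be a prime divisor of $2^{k/2}+1$.
Then $s$ divides $|A|$, and $\ord_s(2)=k$ and $\ord_s(q)=h/2$.
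By the tables, the exponent of $T_0$ divides $q-1$, or it divides $q^2-1$ and $h\geq8$.
Hence $s\nmid|T_0|$, and $s$ divides some $|L_j|$.
This forces $q=2$, $s=3$, $k=2$ and $h=4$.
So $G$ is $\PSL_4(2)\cong A_8$ or $\Sp_4(2)'\cong\PSL_2(9)$, contrary to our assumptions.

\smallskip
By Step 1, $O_p(A)=1$, and we identify $A$ with $\bar A$.
As $A$ is not abelian, $L\ne T_0$. Fix a factor $L_j$.
Then $1\ne A_j\unlhd A$, so $M\leq A_j$.
Moreover, $Z(L_j)\leq Z(A)=1$.

\step2{We have $p=2$.}
Let $p$ be odd.
If $L_j$ is simple and $A_j=L_j$, then $L_j=M$ is $A_5$ or $A_6$, by Theorem \ref{primedeg}.
Otherwise, $L_j$ is $\PSL_2(3)$ or occurs in Theorem \ref{gur}.
In all cases $L_j$ is a group $\PSL_2(q')$ or $\PSp_4(3)$.
The central involution of the corresponding subgroup $\SL_2(q')$ or $\Sp_4(3)$ of the simply connected cover of $G$ must be central in that cover.
By the Dynkin diagrams, $G$ is $\Omega_{2n+1}(q)$ with $n\geq2$, or $\POm^-_{2n}(q)$.
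Moreover, $L_j=\Omega(W)$ for a nondegenerate subspace $W$ of dimension $3$, $4$ or $5$ in the orthogonal module.

Now $A_j$ contains a Sylow $2$-subgroup of $L_j$.
So $A$ contains a four-group whose three nontrivial characters each occur exactly once on the orthogonal module.
By Lemma \ref{parab}(2), this four-group stabilizes a totally singular subspace $E$ with $\dim E^\perp/E\leq2$.
A character that occurs on $E$ occurs again on the quotient by $E^\perp$.
Hence all three characters occur on $E^\perp/E$, which is impossible.

\step3{We have $p\ne2$.}
Let $p=2$. Since $M$ is not cyclic, Theorem \ref{gur} leaves three possibilities.
Either $M=L_j$ is simple, or $M=A_6<L_j=\Sp_4(2)$, or $M=A_7$.
Compare these with Theorem \ref{primedeg}.
The case $\ell=7$, $q=2$ would give $h=3$ and $G=\PSL_3(2)\cong\PSL_2(7)$.
Hence $\ell=11$, and $(A,L_j)$ is $(A_5,\SL_2(4))$ or $(M_{10},\Sp_4(2))$.
As $h=\ord_{11}(q)$, the group $G$ is one of
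\[
\PSU_5(2),\quad\PSU_6(2),\quad\PSL_5(4),\quad\Omega_{10}^-(2),\quad\Sp_{10}(2).
\]
The first has a soluble maximal parabolic subgroup, contrary to Lemma \ref{parab}(2).
In the others, test with a subgroup $X$ of order $7$, $17$, $17$, $17$, respectively. Its centralizer is soluble.
No quotient of $A$ is the point stabilizer of a group of degree $7$ or $17$ that is not affine.
So the core of $A$ in $AX$ contains $M$, and $X$ normalizes $M$.
Since $|X|\nmid|\Aut(M)|$, we get $M\leq C_G(X)$, a contradiction.
\end{proof}

\subsection{Some small groups}

\begin{proposition}\label{three}
We have $G\ne\PSL_6(2)$.
If $G$ is $\Sp_6(2)$ or $\Omega_8^+(2)$, then $A$ normalizes a subgroup $R$ of order $7$ and acts faithfully on it.
\end{proposition}
\begin{proof}
In each of the three groups, no proper parabolic subgroup contains a subgroup $X\cong C_9$.
So $O_2(AX)=1$ when we test with $X$, by (L2).

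Let $G=\PSL_6(2)$.
By Lemma \ref{parab}(2), $|A|$ divides $2^{15}3^27^2$.
Test with a subgroup $R$ of order $31$, for which $C_G(R)=R$ and $N_G(R)=31{:}5$.
Since $5\nmid|A|$, the action of $AR$ on the cosets of $A$ is affine by Theorem \ref{primedeg}, and the Frattini argument gives $A\unlhd AR$.
Then $R$ normalizes, and so centralizes, a Sylow $3$-subgroup and a Sylow $7$-subgroup of $A$.
Hence $A$ is a $2$-group.
The Fitting subgroup of the soluble group $AX$ is $X$, so $|A|\leq2$.
Thus $R$ centralizes $A$, a contradiction.

In the other two groups, $|A|$ divides $2^{12}3^2$ by Lemma \ref{parab}(2).
Test with a subgroup $R$ of order $7$, for which $C_G(R)=R$. Let $C$ be the core of $A$ in $AR$.
As above, $C$ is a $2$-group.
By Theorem \ref{primedeg}, $A/C$ is $S_4$ or is cyclic of order dividing $6$. So $|A|_3\leq3$.

The group $K=AX$ is soluble, with $|K|_3\leq27$.
Hence $D=O_3(K)$ has at most two generators, and $K/D$ acts faithfully on $D/\Phi(D)$.
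Suppose that $D\cong C_3^2$.
Then $3\mid|K/D|$ and $O_3(K/D)=1$, so $K/D$ contains $\SL_2(3)$.
The central involution of $\SL_2(3)$ splits the extension, so $K$ has no element of order $9$, a contradiction.
Thus $D$ is cyclic, or $D$ has order $27$ and exponent $9$.
In the latter case $\Omega_1(D)/\Phi(D)$ is an invariant line.
In both cases $|A|_2\leq4$.
Hence $R$ centralizes $C$, so $C=1$. Also $A\not\cong S_4$, so $AR$ is affine.
\end{proof}

For $\Sp_6(2)$ and $\Omega_8^+(2)$, we use this subgroup $R$ from now on, with $d=6$, $V_0=[V,R]$ and $V_1=C_V(R)$.

Let $G$ be classical, and let $a\in A$ have prime order $r$.
Since $a$ fixes a point, it has a lift $\hat a\in\GL(V)$ of order $r$.
If $r$ is odd and $G$ is symplectic or orthogonal, we take $\hat a$ to be an isometry.
Over the algebraic closure, $\hat a$ permutes the $d$ eigenlines of $R$ on $V_0$ in cycles of length $r$. Therefore
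\begin{equation}\label{free}
V_0\text{ is a free }\K\gen{\hat a}\text{-module}.
\end{equation}
For the same reason, the $7$-dimensional Weyl module of $G_2(q)$ is the sum of a free $\gen a$-module and a line.

\begin{lemma}\label{ranktwo}
If $G$ is $\PSL_3(q)$, $\PSU_3(q)$ or $G_2(q)$, then $3\nmid|A|$.
\end{lemma}
\begin{proof}
Here $q\geq3$ and $|A|$ divides $6$. Suppose that $a\in A$ has order $3$.
We claim that $3\nmid q+1$.
For $\PSL_3(q)$ and $G_2(q)$, this follows from Theorem \ref{cyclic}(2).
For $\PSU_3(q)$ with $3\mid q+1$, a $3$-element of $\SU_3(q)$ lifting $a$ has three distinct eigenvalues $\mu\in\K$, all with $\mu^{q+1}=1$.
Its eigenlines are then nondegenerate, contrary to Lemma \ref{parab}(2).

Let $Z$ be cyclic of order $q+1$ in a long root subgroup $\SL_2(q)$.
We show that a conjugate of $a$ centralizes some $x\in Z$ with $x^2\ne1$.
If $q+1$ has an odd prime divisor $s$, test with the subgroup $X=\gen x\leq Z$ of order $s\geq5$.
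By Lemma \ref{basic}(2), $a$ normalizes $X$.
The eigenvalues of $x$ are $\lambda$, $\lambda^{-1}$ and $1$, so the automizer of $X$ has order at most $2$, and $a$ centralizes $x$.

If $q+1$ is a power of $2$, test with $Z$.
By Lemma \ref{basic}(2), $Z$ normalizes $\gen a$, so the squares in $Z$ centralize $a$.
This suffices unless $q=3$.
In $\PSL_3(3)$ and $\PSU_3(3)$ it is already a contradiction, since $a$ is a single Jordan block and centralizes no involution.
In $G_2(3)$, we test instead with a cyclic subgroup of order $8$ in the Levi subgroup $\GL_2(3)$ whose squares form $Z$.

In dimension $3$, since $3\nmid q+1$, it follows that $\hat a$ is scalar on the plane $[V,x]$. This contradicts \eqref{free}.
In $G_2(q)$, the element $a$ lies in the short root subgroup $\SL_2(q)$ of $C_G(x)$.
This subgroup acts on the $7$-dimensional module with summands of dimensions $2,2,3$.
So $a$ has a one-dimensional fixed space if $p\ne3$, and a Jordan block of size $2$ if $p=3$.
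Neither is possible on the sum of a free module and a line.
\end{proof}

\section{Classical groups}\label{classical}

\subsection{Elements of prime order}

\begin{proposition}\label{classodd}
If $G$ is classical, then $G$ is symplectic or orthogonal, and $A$ is a cyclic $2$-group.
\end{proposition}
\begin{proof}
By Lemma \ref{ranktwo}, $G$ is not $\PSL_3(q)$ or $\PSU_3(q)$.
Let $r$ be the largest prime divisor of $|A|$, so that $r\mid d$. Let $a\in A$ have order $r$.
Suppose that $r$ is odd or that $G$ is linear. This includes the unitary groups, for which $d$ is odd.
Let $e=d-1$ if $G$ is linear, and let $e=d-2$ otherwise. Then $e\geq3$ and $r\nmid e$.

\step1{There is an $e$-dimensional subspace $W$ on which $\hat a$ acts as an element $\lambda$ of a field, with $\lambda^r=1$.}
Let $s$ be a prime with $\ord_s(q)=e$, or with $\ord_s(q)=2e$ if $G$ is unitary.
Zsigmondy's theorem fails only for $\PSL_7(2)$, $\PSU_5(2)$, $\PSU_6(2)$, and for symplectic or orthogonal groups with $d=8$.
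In the first three cases $r=d$ contradicts Theorem \ref{cyclic}(2), and in the last there is no odd $r$.

We have $s>r$.
Indeed, $s\geq2d-3$ in the unitary case, and $s\geq d-1>d/2$ in the symplectic and orthogonal cases.
In the linear case $s\geq d$, and $s=r$ would contradict Theorem \ref{cyclic}(2).

Let $X$ have order $s$ and act irreducibly on an $e$-dimensional subspace $W$ and trivially on a complement.
If there is a form, then $W$ is nondegenerate, and it has minus type in the orthogonal case.
Test with $X$. By Lemma \ref{basic}(2), $a$ normalizes $X$.
The automizer of $X$ has order dividing $e$, so $\hat a$ centralizes $X$.
Now apply Schur's lemma.

\step2{$G$ is not linear or unitary.}
Suppose otherwise. By Theorem \ref{cyclic}(2), either $\lambda\in\K$, or $G$ is linear and $(q,r)=(2,3)$.
If $\lambda\in\K$, then \eqref{free} gives $e\leq d/r+\dim V_1$.
This fails in the linear case, where $d\geq4$, and in the unitary case, where $d\geq5$ is odd.
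If $\lambda\notin\K$, then $W\leq[V,\hat a]$ and $d-1\leq2d/3$. This also fails.

\step3{$G$ is not symplectic or orthogonal.}
Suppose otherwise, so that $r$ is odd and $d\geq6$. We first show that $\hat a$ is trivial on $V_1$.
If not, then $V_1$ is an anisotropic plane, $r\mid q+1$, and $V_1$ is an irreducible $\gen{\hat a}$-module.
Its multiplicity in $V$ is the odd number $d/r+1$.
However, $\hat a$ stabilizes a totally singular subspace $E$ with $V\cong E\oplus E^*$ as modules.
All $\F_q\gen{\hat a}$-modules are self-dual when $r\mid q+1$, so the multiplicity is even, a contradiction.

If $\lambda\ne1$, then $r\ne p$ and $W\leq[V,\hat a]$.
So $d-2\leq d-d/r$, which forces $d=2r$.
As $\hat a$ is an isometry, $r$ divides $q^{e/2}+1=q^{r-1}+1$. This contradicts Fermat's theorem.

If $\lambda=1$, then $d-2\leq\dim C_V(\hat a)=d/r+\dim V_1$.
Hence $d=6$, $r=3$, $\dim V_1=2$ and $C_V(\hat a)=W$.
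So $\hat a$ fixes no nonzero vector of the $4$-dimensional space $W^\perp$, which has minus type.
But a $4$-dimensional quadratic space with such an isometry of order $3$ has plus type.
\end{proof}

\subsection{Involutions}

\begin{theorem}\label{classinv}
If $G$ is classical, then $G=\PSp_4(q)$, and $q$ is even or prime.
\end{theorem}
\begin{proof}
Let $t$ be the involution of $A$.
By Proposition \ref{classodd} and Lemma \ref{basic}(1), $t$ normalizes a conjugate of every subgroup of odd order.
For odd $q$, the theorem follows from Lemma \ref{oddH}.

Let $q$ be even and let $\dim V=2n\geq6$.
Recall that an isometry $g$ of a quadratic space lies in $\Omega$ if and only if $g-1$ has even rank.
By \eqref{free}, $t-1$ has rank $d/2$ on $V_0$. This excludes $\Omega_6^-(q)$.

Let $G=\Omega^+_{2n}(q)$ with $n$ odd.
Choose $X$ of prime order $s$, with $\ord_s(q)=n$, in the Levi subgroup $\GL_n(q)$.
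Its two constituents on $V$ are not isomorphic, and no element of $G$ interchanges them, since $n$ is odd.
So $|N_G(X)|$ divides the odd number $n(q^n-1)$, a contradiction.

In the remaining cases $V$ is a free $\gen t$-module.
Indeed, either $V=V_0$, or $G=\Omega^+_{2n}(q)$ with $n$ even and the parity of the rank makes $t$ nontrivial on $V_1$.

Let $n\geq4$. If $G$ is symplectic, choose a quadratic form that polarizes to the given form.
Write $V=W_6\perp W_2\perp W'$, where $\dim W_i=i$ and $W_2$ has an isometry of order $3$.
This is possible because we allow $W_6$ to have either type $\eta=\pm1$.
Let $X=\gen x\rtimes\gen y$ act on $W_6$ as the normalizer $(q^3-\eta){:}3$ of a Singer cycle of $\GL_3(q)$ or $\GU_3(q)$.
On $W_2$, let $x$ act trivially and let $y$ act with order $3$. Let $X$ be trivial on $W'$.
Then $X\leq G$ has odd order, so we may assume that $t$ normalizes $X$.
Over the algebraic closure, the constituents of $X$ on $W_6$ have degree $3$.
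So the only nontrivial linear constituents of $V$ are the characters $\chi^{\pm1}$ on $W_2$, each with multiplicity $1$.
Hence $t$ normalizes $\ker\chi=\gen x$.
The group $X/\gen x$ embeds in the abelian group $\Aut(\gen x)$, so $t$ centralizes it and fixes $\chi$.
The $\chi$-eigenline is thus a direct summand of the $\gen t$-module $V$. This contradicts freeness.

Finally, let $G=\Sp_6(q)$. Then $|A|=2$.
Let $X$ be the stabilizer in $\Omega_6^+(q)$ of a totally singular $3$-space $E$.
The group $X$ fixes no nonzero linear form.
So it preserves only one quadratic form that polarizes to the symplectic form.
Also, $E$ is its only invariant $3$-space.
Hence $N_G(X)\leq\Omega_6^+(q)$, which contains no involution of rank $3$. This contradicts Lemma \ref{basic}(1).
\end{proof}

\section{Symplectic groups of dimension four}

Let $G=\PSp_4(q)$ with $q\geq3$, and let $V$ be its natural module with form $\beta$.
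The group $G$ has a class $\cC$ of involutions defined as follows.

If $q$ is odd, $\cC$ consists of the involutions whose lifts have square $-I$.
In $G\cong\Omega_5(q)$, these have a $(-1)$-eigenspace of dimension $2$.
The other involutions are negatives of reflections.

If $q$ is even, there are three classes of involutions.
They are the long root elements (the transvections), the short root elements, and $\cC$.
The class $\cC$ consists of the involutions $t$ of rank $2$ with $\beta(v,tv)\ne0$ for some $v$.
It is the class with centralizer order $q^4$.
A graph automorphism fixes $\cC$ and interchanges the other two classes.

\subsection{Necessary conditions}

\begin{proposition}\label{sp4nec}
Let $1<A<G$ be permutable.
Then $A=\gen t$ with $t\in\cC$. Moreover, $q=4$, or $q$ is a prime congruent to $1$, $13$ or $17$ modulo $24$.
\end{proposition}
\begin{proof}
By Theorems \ref{cyclic} and \ref{classinv}, $A$ is cyclic of order $2$ or $4$, its involution $t$ inverts $R$, and $q$ is even or prime.
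If $q$ is odd, $t$ permutes the four nontrivial eigenlines of $R$ on the orthogonal module in two pairs, so $t\in\cC$.
As $t$ fixes a point of $V$, we get $q\equiv1\pmod4$.
If $q$ is even, two conjugate root elements generate a $2$-group or a subgroup of $\SL_2(q)$.
So $t$ is not a root element, and $t\in\cC$.

Test with the odd part $X\ne1$ of a torus of order $q+1$ in $\Sp(W)$, where $W$ is a nondegenerate plane.
Then $A$ normalizes $X$, whose automizer has order $2$.
If $|A|=4$, then $t$ centralizes $X$, and a lift of $t$ acts on $W$ as an element of that torus.
Since $4\nmid q+1$, this contradicts $t\in\cC$. So $|A|=2$.

Let $q\geq8$ be even, and let $\mu$ generate $\F_q^*$.
Let $g=\diag(\mu,\mu^2,\mu^{-2},\mu^{-1})$ in a symplectic basis $e_1,e_2,f_2,f_1$.
Let $X=Z\gen g$, where $Z$ is the group of transvections with centre $\gen{e_1}$.
The group $N_G(X)$ fixes $\gen{e_1}$.
An element that fixes this line and normalizes $\gen g$ centralizes $g$, and so is diagonal.
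By the Frattini argument, $N_G(X)\leq ZT_0$.
All involutions of $ZT_0$ are transvections, which contradicts Lemma \ref{basic}.

Let $q\equiv5\pmod{24}$.
In $\SL_2(q)\times\SL_2(q)$, let $X$ be the fibre product of $\SL_2(3)$ and $C_6$ over $C_3$.
By Lemma \ref{basic}, we may assume that a lift of $t$ normalizes $X$.
It normalizes $X'=Q_8\times1$, so it has the form $(g_1,g_2)$ with both $g_i$ of order $4$.
As $q\equiv5\pmod8$, the subgroup $\SL_2(3)$ is self-normalizing in $\SL_2(q)$. So $g_1$ centralizes the common quotient $C_3$.
The centralizer of $C_6$ has order $q+1\equiv2\pmod4$, so $g_2$ inverts this quotient.
Hence $(g_1,g_2)$ does not normalize $X$, a contradiction.
\end{proof}

\begin{lemma}\label{oddsub}
Let $O\leq G$ have odd order, with $O_p(O)=1$.
Then $O$ is an abelian $p'$-group, and an element of $\cC$ inverts it.
\end{lemma}
\begin{proof}
Lift $O$ to $\Sp_4(q)$.
Since $O$ is soluble of odd order, its absolutely irreducible constituents on $V$ have odd degree, and the nontrivial ones are not self-dual.
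So they all have degree $1$, and $O$ is an abelian $p'$-group.
Its algebraic centralizer is a product of general linear and symplectic groups, hence connected. So $O$ lies in a maximal torus of $\Sp_4(q)$.
Each maximal torus lies in $\SL_2(q)\times\SL_2(q)$ or in $\SL_2(q^2)$.
It is inverted there by an element whose components have order $4$ if $q$ is odd, and order $2$ if $q$ is even.
Such an element maps into $\cC$.
\end{proof}

\subsection{\texorpdfstring{The group $\Sp_4(4)$}{The group Sp4(4)}}

\begin{proposition}\label{sp44}
Every subgroup $X$ of $G=\Sp_4(4)$ is normalized by an element of $\cC$.
\end{proposition}
\begin{proof}
By Lemma \ref{oddsub}, we may assume that $|X|$ is even and that $X\cap\cC=\varnothing$.
Let $Y\leq U$ be a Sylow $2$-subgroup of $X$.
An element of $U$ outside the unipotent radicals of both maximal parabolic subgroups has its square in $\cC$.
So $Y$ lies in one of these radicals.
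After a graph automorphism, it is the radical consisting of the symmetric $2\times2$ matrices.
Its nonzero elements outside $\cC$ are the matrices $vv^{\mathsf T}$ and the alternating matrices.
The sum of two of them is nonsingular and not alternating, unless they lie in the same root subgroup.
So $Y$ lies in a root subgroup.
Applying a graph automorphism again if necessary, we may assume that all involutions of $X$ are transvections.
Two of them commute only if they have the same centre.
Hence distinct centres are not perpendicular.
Let $W$ be the span of the centres.

Suppose that $\tau_1,\tau_2,\tau_3\in X$ are transvections with independent centres, and let $H$ be the group they generate.
The three centres span $w^\perp$ for some vector $w$.
The kernel of $H$ on $w^\perp/\gen w$ is a $2$-group.
An involution in the kernel would have centre $\gen w$, which is perpendicular to the other centres. So $H$ embeds in $\SL_2(4)\cong A_5$.
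As the centres are independent, the $\tau_i$ are reflections for one quadratic form.
The Dickson invariant then gives $H$ a subgroup of index $2$.
Thus $H=\gen{\tau_1,\tau_2}$ is dihedral of order $6$ or $10$, and the three centres lie in a plane, a contradiction.
Hence $\dim W\leq2$.

If $\dim W=2$, then $X\leq\Sp(W)\times\Sp(W^\perp)$, and the second projection $H_2$ has odd order.
The first projection $H_1$ is $S_3$, $D_{10}$ or $A_5$, so it has no nontrivial quotient of odd order.
Hence $X=H_1\times H_2$.
Take $(t_1,t_2)$, where $t_i$ is an involution normalizing $H_i$.

If $\dim W=1$, then $X=Y\rtimes D$, where $D$ has odd order and lies in a Levi subgroup $\F_4^*\times\SL_2(4)$ of the stabilizer of $W$.
Let $1\ne y\in Y$.
If an involution $t_2\in\SL_2(4)$ normalizes $D$, take $yt_2$.
Otherwise, $D$ is generated by $\diag(\omega,\omega,\omega^{-1},\omega^{-1})$ in a suitable basis $e_1,e_2,f_2,f_1$, where $\omega^3=1$ and $W=\gen{e_1}$.
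The short root element $z\colon e_2\mapsto e_2+e_1,\ f_1\mapsto f_1+f_2$ centralizes $X$.
Take $yz\in\cC$.
\end{proof}

\subsection{\texorpdfstring{The groups $\PSp_4(p)$}{The groups PSp4(p)}}

\begin{proposition}\label{psp4}
Let $p\equiv1,13,17\pmod{24}$ be prime.
Every subgroup $X$ of $G=\PSp_4(p)$ is normalized by an element of $\cC$.
\end{proposition}
\begin{proof}
We may assume that $X\cap\cC=\varnothing$.
Let $\hat X$ be the preimage of $X$ in $\Sp_4(p)$, and let $i\in\F_p$ satisfy $i^2=-1$.
In a basis $e_1,e_2,f_2,f_1$, let $g_0=\diag(i,i,-i,-i)$ and $g_1=\diag(-i,i,-i,i)$.
Let $Q$ be the unipotent radical of the stabilizer of $\gen{e_1,e_2}$.
Then $g_0$ inverts $Q$ and centralizes the Levi subgroup $\GL_2(p)$, while $g_1$ inverts $U/U'$.

By Dickson's theorem \cite[II.8.27]{Huppert}, a subgroup of $\PSL_2(p)$ that lies in no Borel subgroup has one of two forms.
Either it lies in a cyclic group of odd order $(p+1)/2$, or it is dihedral, $A_4$, $S_4$, $A_5$ or $\PSL_2(p)$.

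\step1{The conclusion holds if $X\leq B$.}
Let $Y=X\cap U$. It suffices to find an element of $\cC\cap B$ that normalizes $Y$.
Indeed, the Hall $p'$-subgroups of $N_B(Y)$ are abelian and conjugate.
So some conjugate of this element in $N_B(Y)$ centralizes a complement to $Y$ in $X$.

If $Y\leq Q$ or $Y=U$, take $g_0$.
Otherwise, $Y=\gen y(Y\cap U')$ with $y\notin Q$, because $U'=\Phi(U)$ has index $p^2$.
Commutation with $y$ shows that $Y\cap U'$ is $1$, $Z(U)$ or $U'$, and that $yU'$ is a conjugacy class of $U$.
The map $x\mapsto(x^{g_1})^{-1}$ is an involutory permutation of $yU'$, so it has a fixed point.
Thus a $U$-conjugate of $g_1$ inverts $y$ and normalizes $Y$.

\step2{The conclusion holds if $X$ lies in a proper parabolic subgroup.}
We may assume that $X$ lies in no Borel subgroup.
Suppose that $\hat X\leq Q\rtimes\GL_2(p)$, with irreducible image $J\leq\GL_2(p)$.
If $p\mid|J|$, then $J\geq\SL_2(p)$.
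A $2$-element of $\hat X$ that maps to an element of order $4$ of $\SL_2(p)$ then has square $-I$, a contradiction.
So $\hat X$ is conjugate to $(\hat X\cap Q)J$, which $g_0$ normalizes.

Suppose that $\hat X\leq E\rtimes(\F_p^*\times\SL_2(p))$, where $E$ is extraspecial of order $p^3$.
Let $J$ be the image of $\hat X$ in the Levi subgroup. Its projection $J_2\leq\SL_2(p)$ is irreducible.
So $\hat X\cap E$ is $1$, $Z(E)$ or $E$.
If $p\mid|J|$, then $J$ is the direct product of a subgroup of $\F_p^*$ and $\SL_2(p)$.
In that case $H^1(J,E/Z(E))=0$ because $(1,-I)\in Z(J)$, and $H^1(J,Z(E))=0$ because $\SL_2(p)$ is perfect.
So $\hat X$ is always conjugate to $(\hat X\cap E)J$.

It suffices to find $g\in\SL_2(p)$ of order $4$ such that $(i,g)$ normalizes $J$.
If $J_2$ contains an element of order $4$, take that element.
Otherwise, $J_2$ lies in a torus of order $p+1$, and $J$ is the direct product of $J\cap(\F_p^*\times\gen{-I})$ and the odd part of $J_2$.
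Take an element $g$ that inverts this torus.

\step3{The conclusion holds if $X$ lies in no proper parabolic subgroup.}
By (L2) and Lemma \ref{oddsub}, $O=O_{2'}(X)$ is an abelian $p'$-group, and we may assume that $|X|$ is even.
In $\Omega_5(p)$, the involutions of $X$ are negatives of reflections.
The product of two distinct commuting ones lies in $\cC$.
So a Sylow $2$-subgroup of $X$ has a unique involution $s$.
By the theorems of Burnside and Brauer--Suzuki \cite{BS}, $sO$ is central in $X/O$. Hence $O_1=[O,s]$ is normal in $X$.

Suppose that $O_1\ne1$.
The reflection $-s$ inverts $O_1$, so the commutator space of $O_1$ is a nondegenerate plane $\Pi$.
This plane is $X$-invariant, and $s$ acts as a reflection on $\Pi$ and as $-1$ on $\Pi^\perp$.
The elements of $X$ with determinant $1$ on $\Pi$ include no conjugate of $s$, so they form $O$.
Thus $X=O_1\gen s\times C_O(s)$, with $C_O(s)\leq\Omega(\Pi^\perp)\cong\PSL_2(p)$.
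An involution of $\Omega(\Pi^\perp)$ that inverts $C_O(s)$ lies in $\cC$ and normalizes $X$.

Suppose that $O_1=1$, so that $s\in Z(X)$.
A lift of $s$ has two nondegenerate eigenplanes in $V$.
Every nontrivial $2$-element of $X$ has $s$ as a power, so no element of $X$ interchanges these planes.
Hence $\hat X$ is the full preimage in $\SL_2(p)\times\SL_2(p)$ of a subgroup $Y\leq\PSL_2(p)\times\PSL_2(p)$.
The projections $H_1,H_2$ of $Y$ lie in no Borel subgroup.
The group $Y$ contains no pair $(t_1,t_2)$ of involutions, and we need such a pair that normalizes $Y$.

If $|Y|$ is odd, take $t_j$ inverting $H_j$.
Otherwise, we may assume that all involutions of $Y$ lie in the first factor.
The Sylow $2$-subgroups of $Y$ are then isomorphic to those of $H_1$, so they are generated by involutions.
Hence $H_2$ is cyclic of order dividing $(p+1)/2$. Let $t_2$ invert it.
By Goursat's lemma, $Y$ is the fibre product of $H_1$ and $H_2$ over a common quotient of odd order.
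If this quotient is trivial, take $t_1\in H_1$.
If not, it is $C_3$ and $H_1\cong A_4$.
Then $3\mid p+1$, so $p\equiv17\pmod{24}$, and $H_1$ has normalizer $S_4$ in $\PSL_2(p)$.
Take $t_1\in S_4\setminus A_4$. Both $t_1$ and $t_2$ invert the common quotient, so $(t_1,t_2)$ normalizes $Y$.
\end{proof}

\section{Alternating groups}

\begin{theorem}\label{alt}
For $n\geq7$, the group $G=A_n$ has no permutable subgroup $A$ with $1<A<G$.
\end{theorem}
\begin{proof}
Suppose that $A$ is such a subgroup. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $K=AX$ is a subgroup and $X$ fixes a point, then the $K$-orbit of that point is an $A$-orbit.
\end{itemize}
Let $L$ be the largest odd number with $L\leq n$.

\step1{$A$ has invariant sets of all sizes $0,1,\dots,n$. If $n\geq10$ is even, then $A$ fixes at least two points.}
For $1\leq k<n/2$, the stabilizer of a $k$-set is maximal in $G$.
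So $A$ stabilizes a $k$-set or is transitive on $k$-sets.
If $A$ is transitive, then it is transitive on $2$-sets and hence primitive.
Test with the group generated by a $3$-cycle. By Jordan's theorem the product is $G$, so $[G:A]\leq3$, which is absurd.
Thus $A$ is intransitive and has an invariant $k$-set for every $k\ne n/2$.

Let $n$ be even, and let $b=n/2$, or let $b=2$ and $n\geq10$.
The stabilizer of a partition into blocks of size $b$ is maximal in $G$ \cite{LPS}.
Since $A$ has an invariant $2$-set, it is not transitive on these partitions.
So it preserves one, and it stabilizes the block containing a fixed point.
This proves both claims.

\smallskip
It follows that the $A$-orbits have size at most $(n+1)/2$.
Test with the group generated by an $L$-cycle.
By $(*)$ and Step 1, we obtain the following.
\begin{itemize}
\item[$(**)$] $A$ is a point stabilizer in a faithful transitive group $K_1$ on a set $\Lambda$ of $L$ of the $n$ points.
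\end{itemize}

Let $p$ be the largest prime with $p\leq n$, and let $k=n-p$.
Then $p>3k+3$, unless $n\in\{9,10\}$ and $p=7$.
For $n\geq30$, this follows from Nagura's theorem \cite{Nagura} that $(x,6x/5)$ contains a prime for $x\geq25$.
For $n<30$, it is checked directly.
Test with the group generated by a $p$-cycle, with support $\Delta$.
By $(*)$, the product $K$ stabilizes $\Delta$. Also $p\nmid|A|$, so $A^\Delta$ has index $p$ in $K^\Delta$.

\step2{$K^\Delta$ is affine.}
Otherwise, $K^\Delta$ is $2$-transitive by Burnside's theorem.
Its permutation character is $1+\chi$, where $\chi$ is irreducible of degree $p-1$.
The permutation character on the $p$ cosets of $A^\Delta$ contains $\chi$ at most once.
So $A$ has exactly two orbits on $\Delta$, of sizes $u<p-u$.
By Step 1, we have $u\leq k+1$ and $p-u\leq u+k+1$. Hence $p\leq3k+3$, so $n\in\{9,10\}$ and $u\geq2$.
All fixed points of $A$ then lie outside $\Delta$. By Step 1, $A$ fixes all $k$ points outside $\Delta$.
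So $A$ fixes exactly two points of $\Lambda$.
The fixed points of a point stabilizer form a block, but $2\nmid9$. This contradicts $(**)$.

\step3{$A$ is cyclic, $|A|$ divides $p-1$, and $|A|\leq k+2$. Its nonidentity elements fix at most $k+1$ points.}
By Step 2, $A^\Delta$ is cyclic, fixes a point of $\Delta$, and is semiregular on the rest of $\Delta$.
An invariant set of size $k+2$ contains a regular orbit, so $|A^\Delta|\leq k+2$.
The kernel $A_0$ of $A$ on $\Delta$ consists of the elements of $A$ that move at most $k$ points.
Hence $A_0$ is the only $K_1$-conjugate of $A_0$ contained in $A$.
It follows that its fixed points in $\Lambda$ form an orbit of $N_{K_1}(A_0)\geq A$, and so a block of $K_1$.
This block has at least $L-k>L/2$ points. Therefore $A_0=1$.

\step4{$A$ is a $2$-group.}
Choose $j$ with $n/4<2^j\leq n/2$. Step 3 gives $|A|\leq2^j$ and $k+1<n/2$.
Test with $X=\gen c$, where $c$ is a product of two disjoint $2^j$-cycles.
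By $(*)$, the orbits of $AX$ that meet the support of $c$ have size $2^j$ or $2^{j+1}$.
Suppose that the largest prime divisor $r$ of $|A|$ is odd.
The Sylow $r$-subgroup of $A$ is normal in $AX$ by Lemma \ref{basic}(2), so it is trivial on those orbits.
It then fixes more than $n/2$ points, contrary to Step 3.

\step5{We reach a contradiction.}
Let $t$ be the involution of $A$, let $f$ be its number of fixed points, and let $g=f-(n-L)$.
By Lemma \ref{basic}(1), $t$ normalizes a conjugate of every subgroup of odd order.
An involution that normalizes the group generated by a cycle of odd length acts on its support as an affine map.
So its number of fixed points there divides the length.
Using cycles of lengths $L$ and $L-2$, we see that $g\mid L$, and that $g$ or $g-2$ divides $L-2$.
Also, $4\mid L-g$ because $t$ is even.
Hence $g=1$, or $4g(g-2)$ divides $L-g>0$.

If $n\geq(f+2)^2$, then $n$ is a sum of $f+2$ distinct odd numbers.
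An involution normalizing the product of the corresponding cyclic groups fixes a point in each orbit, which is impossible.
So $n<(f+2)^2\leq(g+3)^2$.
For $g\geq5$, this contradicts $L\geq4g^2-7g$.
Thus $g=1$, or $g=3$ and $L\geq15$.
In particular, $f\leq4$, and $f\leq2$ if $n<15$.

Let $n\geq10$.
Let $X$ be the Frobenius group $7{:}3$, acting naturally on $7$ points and through its quotient $C_3$ on $3$ further points.
If $n\geq15$, adjoin a $5$-cycle on other points.
Every automorphism of $7{:}3$ centralizes the quotient $C_3$.
So an involution normalizing $X$ fixes the orbit of size $3$ pointwise.
It also fixes a point in each other nontrivial orbit.
Hence $f\geq4$, and $f\geq5$ if $n\geq15$, a contradiction.

For $n=7,8$, we have $g=1$ and $4\nmid L-g$.
For $n=9$, we have $f=1$, and $|A|=2$ by Step 3.
The subgroup $\SL_3(2)$ on $7$ points is self-normalizing in $A_9$, and its involutions fix $5$ points.
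This contradicts Lemma \ref{basic}.
\end{proof}

\section{Exceptional groups of Lie type}\label{exceptional}

We return to the assumptions of Section \ref{lie}.

\begin{proposition}\label{excodd}
If $G$ is exceptional, then $A$ is a cyclic $2$-group. In particular, $G$ is not $E_6(q)$ or ${}^2E_6(q)$.
\end{proposition}
\begin{proof}
By Theorem \ref{cyclic}(1), the only possible odd prime divisor of $|A|$ is $3$. Suppose that $a\in A$ has order $3$.
By Lemma \ref{basic}(2), $a$ normalizes a conjugate of every subgroup of prime order greater than $3$.

For ${}^3D_4(q)$ we have $m=4$. For ${}^2F_4(q)$ we have $3\nmid|B|$ and $q\geq8$, so Theorem \ref{cyclic}(2) applies.
The groups $G_2(q)$ are covered by Lemma \ref{ranktwo}.
In ${}^2G_2(q)$, a subgroup of prime order dividing $(q-1)/2$ has normalizer of order $2(q-1)$ \cite{Ward}, which is prime to $3$.

In the other groups, let $X$ have prime order $s$, where $\ord_s(q)=e$ and $e$ is given below.
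\[
\begin{array}{|c|cccc|}
\hline
\bG&F_4&E_6&E_7&E_8\\\hline
e&8&8&14&20\\
\dim C_{\bG}(a)&16&24&43&80\\
\text{roots of }C_{\bG}(a)^\circ&12&18&36&72\\\hline
\end{array}
\]
Each $e$ is a regular number in the sense of \cite{Springer}.
So $\bT'=C_{\bG}(X)$ is a maximal torus, $F$ permutes its roots in orbits of length $e$, and the automizer of $X$ has order dividing $e$.
As $3\nmid e$, we may assume that $a\in\bT'$.
Thus $a$ is semisimple, and $e$ divides the number of roots of $C_{\bG}(a)^\circ$.

On the other hand, $a$ permutes the root spaces of $\bT$ freely, by (R3).
Its fixed space on $\operatorname{Lie}\bT$ has dimension $1$ for $E_7$, and $0$ otherwise.
This gives the last two rows of the table, and in no column does $e$ divide the number of roots.
\end{proof}

\begin{theorem}\label{exc}
The group $G$ is not exceptional.
\end{theorem}
\begin{proof}
Suppose otherwise, and let $t$ be the involution of $A$.
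By Lemma \ref{basic}(1), no subgroup of $G$ has a normalizer of odd order.
By Lemma \ref{oddH}, $q$ is even, or $G$ is $G_2(p)$ or ${}^2G_2(q)$.

\step1{$G$ is not ${}^2G_2(q)$, $G_2(q)$ or ${}^2F_4(q)$.}
The groups $G_2(3)$ and ${}^2G_2(q)$ have an element of order $9$ that is not conjugate to its inverse and whose centralizer is a $3$-group \cite{Atlas,Ward}.
No involution normalizes the subgroup it generates.

In the other cases $3\nmid q$. Choose $\varepsilon=\pm1$ with $q\equiv\varepsilon\pmod3$.
The group $G$ has a cyclic maximal torus $T$ of odd order $q^2+\varepsilon q+1$ (see \cite{Shinoda} for ${}^2F_4$).
We have $T=D\times C_3$, where $D\ne1$ is a $3'$-group.
Moreover, $N=N_G(D)$ satisfies $N/T\cong C_6$, and the involutions of $N$ invert $T$.
Let $Y$ be the subgroup of index $2$ in $N$.
Every involution of $N$ inverts $T/D$ and centralizes $Y/T$.
So $Y/D\cong C_3^2$, and two of its four subgroups of order $3$ are normalized by no involution.
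Let $X/D$ be one of them.
Since $D$ is characteristic in $X$, the group $N_G(X)\leq N$ has odd order, a contradiction.

\step2{$G$ is not ${}^3D_4(q)$.}
Here $q$ is even.
Since $t$ inverts $R$, it is not a long root element, as in the proof of Proposition \ref{sp4nec}.
Let $s$ be a prime with $\ord_s(q)=3$.
There is a subgroup $D$ of order $s$ whose centralizer has a normal long root subgroup $S\cong\SL_3(q)$ of odd index.
The automizer of $D$ has order $2$, and the elements of $N_G(D)\setminus C_G(D)$ interchange the two classes of maximal parabolic subgroups of $S$ \cite{Kleidman}.
All involutions of $C_G(D)$ are long root elements.
Testing with $D$ shows that $t$ is not a square in $A$. So $|A|=2$.
Now test with $X=D\times P$, where $P$ is a maximal parabolic subgroup of $S$.
Then $t$ normalizes $D$ and $P$. Hence $t\in C_G(D)$, a contradiction.

\step3{$G$ is not $F_4(q)$, $E_7(q)$ or $E_8(q)$.}
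Here $q$ is even, and $G$ contains $F_4(2)>\PSL_4(3)>E\rtimes\SL_3(3)$, where $E\cong C_3^3$ \cite{Atlas}.
As $13$ does not divide the order of the Weyl group, $E$ lies in no torus of $\bG$.
All nonidentity elements of $E$ are conjugate.
For such a subgroup, $N_{\bG}(E)/C_{\bG}(E)\cong\SL_3(3)$, and $C_{\bG}(E)$ is $E$, $E\times A_1$ or $E\times G_2$ in the three cases; see \cite{Griess} and \cite[Proposition 6.1, Table 3]{ADL}.

Test with $X=E\rtimes C_{13}$, so that $t$ normalizes $X$.
The normalizer of $C_{13}$ in $\SL_3(3)$ has order $39$, so $t$ centralizes $E$. This excludes $F_4(q)$.
On the Lie algebra of $\bG$, the $26$ nontrivial weight spaces of $E$ have equal dimension.
This dimension is $(133-3)/26=5$ for $E_7$, and $(248-14)/26=9$ for $E_8$.
All weight spaces are $t$-invariant, and $(t-1)^2=0$.
So $t-1$ has rank at most $1+26\cdot2=53$ for $E_7$, and at most $7+26\cdot4=111$ for $E_8$.
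But $t$ permutes the root spaces of $\bT$ freely, by (R3).
Hence the rank is at least $63$ or $120$, respectively, a contradiction.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{GT} covers the sporadic groups, the Tits group, the Suzuki groups and the groups $\PSL_2(q)$. It gives cases (1)--(3).
The last family includes $A_5$, $A_6\cong\Sp_4(2)'$, $\PSL_3(2)$ and ${}^2G_2(3)'$.
By Theorem \ref{alt}, there are no examples in $A_n$ for $n\geq7$.

By the classification of finite simple groups, every other $G$ satisfies the assumptions of Section \ref{lie}.
If such a group has a proper nontrivial permutable subgroup $A$, then $G=\PSp_4(q)$ by Theorems \ref{classinv} and \ref{exc}.
By Proposition \ref{sp4nec}, the pair $(G,A)$ is as in (4) or (5).
Conversely, the subgroups in (4) and (5) are permutable by Propositions \ref{sp44} and \ref{psp4} and Lemma \ref{basic}.
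\end{proof}

\begin{remark}
Apart from the list of simple groups and Theorem \ref{GT}, the classification enters through Theorems \ref{primedeg} and \ref{gur}.
Both are used only in Section \ref{lie}.
\end{remark}

\end{document}
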